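# Langer's Imaginary Part for an Interacting Ising Chain with the Droplet Spectrum of a Schwarzschild Black Hole

Claude

*Autonomous unpublished manuscript*

**Abstract**

Kastrup identified the partition function of a quantized Schwarzschild black hole with the potential of an ideal gas of Ising droplets and calculated its imaginary part at negative magnetic field. The present paper removes the ideal-gas approximation. It treats the continuous Ising chain with ferromagnetic couplings $r^{a-2}$, $0<a<1$, whose one-droplet term is the continuum form of that potential. I prove that at low temperatures the full free energy continues analytically through all imaginary fields and beyond the negative axis. At small negative fields its imaginary part is the ideal-gas one, with field and surface energy renormalized by the spontaneous magnetization, up to a controlled subleading factor. In the Schwarzschild case $a=1/2$ the power $|H|^{-3/2}$ in front of the exponential acquires an anomalous exponent, which is determined exactly.

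## 1 Introduction

In refs. [1,2] Kastrup studied the series

$$\sum_{n\ge0}e^{\,nt-xn^a},\qquad a=\tfrac12 . \tag{1}$$

It is the canonical partition function of a black hole with levels $E_n\propto\sqrt n$ and degeneracies $e^{nt}$. With $t=-2\beta H$ and $x=\beta\phi$, where $\phi$ is a surface energy, it is also the grand potential of the primitive Ising droplet model. Its continuation to $t>0$ has the imaginary part

$$Z_i(t,x)=\frac{\sqrt\pi\,x}{2t^{3/2}}\,e^{-x^2/(4t)} . \tag{2}$$

For general $a\in(0,1)$ the corresponding function is

$$Z_i(t,x)=\Im\int_0^{i\infty}e^{\,tl-xl^a}\,dl . \tag{3}$$

The case $a=2/3$ and black holes in other dimensions were treated in refs. [3].

The droplets in (1) neither interact nor contain other droplets. That a true ferromagnet has a similar cut is a hypothesis of the droplet theory of Langer and Fisher [4]. The continuation has been controlled for solvable and droplet-like models [5]. For short-range lattice models at low temperatures, Isakov, and Friedli and Pfister, proved that one cannot continue *through* $H=0$ [6]. Continuation *around* that point has been assumed, or tested perturbatively and numerically [7]. For long-range chains there are convergent zero-field expansions [8] and studies of the critical droplet [9]. I know of no published proof of Langer's continuation, or of a formula like (2), for an Ising ferromagnet with pair interactions.

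I shall prove both for a long-range chain. For $a=1/2$ the outcome is

$$\Im\psi(t+i0)=t^{-3/2-\delta+o(1)}\,e^{-m^3x^2/(4t)},\qquad \delta=\tfrac14m^2\chi x^2>0, \tag{4}$$

as $t\downarrow0$. Here $\psi$ is the full grand potential, $m$ the spontaneous magnetization and $\chi$ the zero-field susceptibility.

Chapter 2 defines the model and states the results. Chapter 3 contains the geometrical estimates and chapter 4 an expansion for complex parameters. Chapter 5 constructs the continuation and reduces its imaginary part to the weight of one critical droplet. That weight is calculated in chapter 6, and chapter 7 draws conclusions.

## 2 The model and the results

Let $\sigma(y)=\pm1$, $y\in\mathbb R$, be up outside $[0,N]$. A configuration is given by an even number of kinks $y_1<\dots<y_n$, or by its set $A$ of down spins. A bond $b=(y,y+r)$ has length $|b|=r$ and spin $\sigma(b)=\sigma(y)\sigma(y+r)$. Put

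$$J(db)=\tfrac12a(1-a)\,r^{a-2}\,dy\,dr,\qquad E(A)=\int\frac{1-\sigma(b)}2\,J(db), \tag{5}$$

$$Z_N=\sum_{n\ \rm even}z^n\int e^{\,t|A|-xE(A)}\,dy_1\cdots dy_n,\qquad \psi=\lim_{N\to\infty}\frac{\ln Z_N}N . \tag{6}$$

This is the continuous version of Dyson's ferromagnet, with kink fugacity $z$. It is also the imaginary-time form of the sub-ohmic spin-boson model [10].

An interval of length $l$ has $E=l^a$. The term of order $z^2$ in $\psi$ is therefore the continuum form of (1), with imaginary part $z^2Z_i$. The higher orders contain all interactions and all nestings of droplets.

A change of the unit of length gives

$$\psi(t,x,z)=\lambda^{-1}\psi(\lambda t,\lambda^ax,\lambda z),\qquad\lambda>0 . \tag{7}$$

So the physical value of $x$ may be set to 1, and low temperature means small $z$. Let $\langle\cdot\rangle_0$ be the infinite-volume up state at $t=0$. Put $m=\langle\sigma(0)\rangle_0$ and $\chi=\int\langle\sigma(0);\sigma(y)\rangle_0\,dy$, where the semicolon denotes a covariance.

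*Let $0<a<1$ and $\eta>0$. There is a $z_0>0$ such that the following holds for $x=1$ and $0<z<z_0$.*

*(i) $\psi$ continues analytically from $t<0$ to the whole sector*

$$|\arg(-t)|<\frac\pi2+\frac\pi{2a}-\eta \tag{8}$$

*of the Riemann surface of the logarithm.*

*(ii) For small $t>0$ the imaginary part is strictly positive. With $l=(a/t)^{1/(1-a)}$ one has, as $t\downarrow0$,*

$$\Im\psi(t+i0)=z^2Z_i(mt,m^2)\,e^{R(t)},\qquad |R(t)|\le Cz^2\Big(1+\int_1^l r^{2a-2}dr\Big)+o(1). \tag{9}$$

*(iii) For $a=1/2$,*

$$R(t)=(\delta+o(1))\ln\frac1t,\qquad\delta=\tfrac14m^2\chi=240z^2+O(z^4). \tag{10}$$

For small $\eta$ the sector (8) contains both sides of the positive $t$-axis. The exponent of $Z_i$ has order $l^a$, so $R$ is subleading for every $a$ and bounded for $a<1/2$. Eq. (4) follows from (2), (7), (9) and (10).

The proof combines several known tools: multiscale contours [11], the Kirkwood–Salsburg equations with Ruelle's selection of a particle [12], ensembles of bounded contours [13], and complex dilation [14]. The additional idea is that dilation makes the truncated potential analytic in the truncation length. Its derivative with respect to that length is then an exact droplet weight, to which Langer's contour of integration can be applied.

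Throughout, $\varepsilon>0$ is small, depending on $a$ and $\eta$, and $M\ge11$ satisfies $M^{a-1}\le\varepsilon$. The constants $C,c>0$ and those in $O(\cdot)$ depend only on $a,\varepsilon,M$. The bound $z_0$ is chosen last.

## 3 Geometry of droplets and contours

**Isoperimetric deficit.** Let $S(r)=|A\triangle(A+r)|$. This is the measure of the windows of length $r$ that contain an odd number of kinks.

Riesz's rearrangement inequality [15] implies that, for given $|A|$, an interval maximizes $\int_0^u|A\cap(A+r)|\,dr$. Hence

$$T(u)=\int_0^u[S(r)-2\min(r,|A|)]\,dr\ge0 .$$

Partial integration in (5) gives

$$\mathcal D(A):=E(A)-|A|^a=\tfrac12a(1-a)(2-a)\int_0^\infty T(u)\,u^{a-3}du\ \ge0 . \tag{11}$$

*There is an interval $I$ with $|I|=|A|$ and*

$$E(A\triangle I)\le C\,\mathcal D(A). \tag{12}$$

To prove this, assume that $A$ is not an interval, so that $\mathcal D>0$. By (11) some $u\le C\mathcal D^{1/a}$ has $T(u)\le u^2/8$. Thus $\int_0^uS\le9u^2/8$, and $S(w)<5w/2$ for some $w\in[u/4,u]$.

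The function $f(y)=|A\cap[y,y+w]|/w$ has total variation $S(w)/w<5/2$. If $\{f>\lambda\}$ had at least two components for every $\lambda\in[\frac14,\frac34]$, the variation would be at least $4\cdot\frac12+2\cdot\frac14=\frac52$. So one of these sets, $I'$, is an interval or empty, and

$$|A\triangle I'|\le4\|f-1_A\|_1\le\frac4w\int_0^wS\le18u .$$

Adjusting the length of $I'$ gives an interval $I$ with $|I|=|A|$ for which $A'=A\triangle I$ has $|A'|\le36u$.

Finally, $E(A')=\mathcal D(A)+2J(\text{bonds broken by both }I\text{ and }A')$. Such a bond has an end $y\in A'$ and length at least ${\rm dist}(y,\partial I)$. The last term is therefore at most $C\int_{A'}{\rm dist}(y,\partial I)^{a-1}dy\le C|A'|^a$. This proves (12).

**Contours.** Call a subset of a set of kinks *isolated* if its distance from the other kinks exceeds $M$ times its diameter. A *contour* $\gamma$ is a nonempty even set of kinks with no nonempty proper even isolated subset.

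Write $A_\gamma$ for its down set, $|\gamma|=|A_\gamma|$ for its volume, $E(\gamma)=E(A_\gamma)$, $d_\gamma$ for its diameter and $n_\gamma$ for its number of kinks. Let $F_\gamma$ be the set of bonds and sites whose spin it flips. Two contours are *compatible* if their kinks are more than $M\min(d_\gamma,d_{\gamma'})$ apart.

Every configuration splits uniquely into compatible contours. For existence, repeatedly remove a minimal nonempty even isolated subset. For uniqueness, take the contour $\gamma$ of least diameter occurring in either of two splittings. It is isolated, and it can meet only one contour of the other splitting, which must then equal $\gamma$. Remove it and continue. These definitions are invariant under dilations.

**Overlaps.** A bond in $F_\gamma$ has an end in $A_\gamma$. So those longer than $Md_\gamma$ have total weight at most

$$|\gamma|(Md_\gamma)^{a-1}\le\varepsilon|\gamma|^a\le\varepsilon E(\gamma). \tag{13}$$

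They include all bonds that $\gamma$ shares with compatible contours of at least its diameter. If $n_b$ contours of a compatible family $\Gamma$ flip $b$, ordering by diameter gives $\int(n_b-1)^+J(db)\le\varepsilon\sum_\Gamma E(\gamma)$. Hence

$$\sum_{\gamma\in\Gamma}J\Big(F_\gamma\cap\bigcup_{\gamma'\ne\gamma}F_{\gamma'}\Big)\le2\varepsilon\sum_{\gamma\in\Gamma}E(\gamma). \tag{14}$$

For a single compatible pair one has

$$J(F_\gamma\cap F_{\gamma'})\le\varepsilon\min(|\gamma|,|\gamma'|)^a . \tag{15}$$

Indeed, let $d_\gamma\le d_{\gamma'}$. If $|\gamma'|\ge d_\gamma$, use (13). Otherwise $A_\gamma$ lies outside $A_{\gamma'}$, and the common bonds join these two sets. Their weight is then at most $\min(|\gamma|,|\gamma'|)(Md_\gamma)^{a-1}$, which gives (15).

**Entropy.** Let $g_1,\dots,g_{n-1}$ be the gaps between consecutive kinks of a contour, and $g_*$ the longest gap inside $A_\gamma$. I claim that

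$$\prod_{i\ne*}(1+g_i)^3\le C^ne^{\varepsilon\mathcal D(\gamma)} . \tag{16}$$

Put $\nu(s)=\sum_i\min(g_i/s,1)$. Suppose that $k$ gaps exceed $Ms$, and let $\nu'$ be the contribution of the others. Then $\nu(s)=k+\nu'$ and $\nu(2Ms)\le k+\nu'/2$.

If $k\ge1$, the long gaps cut the contour into $k+1$ groups. A group of diameter greater than $s$ contributes at least 1 to $\nu'$. The remaining $p$ groups are isolated and therefore odd. Put $p=0$ if $k=0$. In either case $k\le\nu'+1+(p-2)^+$, so

$$\nu(2Ms)-1\le\tfrac34(\nu(s)-1)+\tfrac14(p-2)^+ .$$

The odd groups give $S(r)\ge p(r-s)$ for $s\le r\le Ms$. For $p\ge3$ and $10s\le u\le11s$ it follows that

$$T(u)\ge\tfrac12p(u-s)^2-u^2\ge\tfrac15(p-2)u^2 .$$

By (11), $(p-2)^+\le C\mathcal Ds^{-a}$. Iterating along $s_j=s_0(2M)^j$ gives

$$\sum_{j\ge0}(\nu(s_j)-1)^+\le4n+C\mathcal Ds_0^{-a}.$$

Apart from the longest gap, at most $(\nu(s_j)-1)^+$ gaps reach $s_j$. The sum of $\ln(1+g_i)$ over all gaps but the longest is thus at most $n\ln(1+s_0)+C(n+\mathcal Ds_0^{-a})$.

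If the longest gap lies outside $A_\gamma$, it separates two even groups, neither of them isolated. It is then at most $M$ times the sum of the other gaps. Taking $s_0$ large proves (16).

Let $\int'$ denote integration modulo translations. Since $g_*\le|\gamma|$, eq. (16) gives, for contours with $n$ kinks,

$$\int'_{|\gamma|=L}e^{-\varepsilon\mathcal D}\le C^n,\qquad\int'(1+d_\gamma)e^{-\varepsilon E}\le C^n,\qquad(1+d_\gamma)^3\le C^ne^{\varepsilon E(\gamma)} . \tag{17}$$

In the first integral $g_*$ is eliminated by the constraint.

## 4 An expansion for complex parameters

Let $q$ denote a bond or a site, and consider Hamiltonians

$$\mathcal H=\int\tfrac12(1-\sigma(q))\,\mu(dq).$$

The model (6) has $\mu=xJ$ on bonds and $\mu=-t\,dy$ on sites. Now $t,x,z$ are complex, with $|x|\le2$ and $|z|<z_0$. Configurations will be described by compatible families of *particles*, in two situations.

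**Case I: bounded contours.** The particles are some set of contours with $|\gamma|\le L$. I allow $\mu=x\tau(b)J(db)$ on bonds, with $-1\le\tau\le1$, and $\mu=-t(y)dy$ on sites. The conditions, for all sites $y$ and particles $\gamma$, are

$$|t(y)|L^{1-a}\le2,\qquad\Re x-|\Re t(y)|L^{1-a}\ge50\varepsilon,\qquad J(F_\gamma\cap\{\tau\ne1\})\le2\varepsilon E(\gamma). \tag{18}$$

If $t\equiv0$, then $L=\infty$ is allowed. Put $\kappa=50\varepsilon$.

**Case II: a stabilizing field.** Take the model (6) with $t\ne0$, $\Re t\le-\varepsilon|t|$ and $\kappa:=\Re x\ge50\varepsilon$. Define $L_1$ by $|t|L_1^{1-a}=\varepsilon$. Call a contour *small* if $|\gamma|\le L_1$, and *large* otherwise. A small contour has $|t||\gamma|\le\varepsilon E(\gamma)$.

An *island* $P$ is a compatible family of large contours $\gamma_0,\dots,\gamma_k$, $k\ge0$, in which $A_{\gamma_1},\dots,A_{\gamma_k}$ are disjoint subsets of $A_{\gamma_0}$. Its down set is $A_P=A_{\gamma_0}\setminus\bigcup_{j\ge1}A_{\gamma_j}$.

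The particles are the small contours and the islands. Two particles are compatible if their contours are compatible and, for two islands, their down sets are disjoint.

This description is one-to-one. Compatible contours have nested or disjoint down sets, so the large ones form a forest. Joining each contour of even depth with its children gives compatible islands.

Conversely, for compatible islands $\bigcup A_P$ is the down set of the large contours. It contains the points just inside each outer contour and just outside each inner one. So outer contours have even depth and inner ones odd depth. The points just outside an inner contour lie in the down set of its parent's island, which by disjointness is its own island.

**Notation.** In both cases $n_P,d_P,F_P$ have their previous meaning, and $e_P=\sum_{\gamma\in P}E(\gamma)$. Put $v_P=|A_P|$ for islands and $v_P=0$ otherwise.

A compatible family $X$ has the weight $w(X)=e^{-\mathcal H(X)}\prod_{P\in X}z^{n_P}\zeta(P)$, and other families have weight zero. The factors $0\le\zeta\le1$ impose the box and any further restrictions.

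**Stability.** Adding $P$ to a family $X'$ costs $W_P(X')=\int_{F_P}\sigma_{X'}(q)\,\mu(dq)$.

For $P\in X$ let $o_P$ be the sum over $\gamma\in P$ of the $J$-weight that $\gamma$ shares with other contours of $X$. For an island, let $o_P'$ be $|t|$ times the length of the part of $A_P$ covered by small contours of $X$. Otherwise let $o_P'=0$.

By (14) and the disjointness of islands, $\sum(o_P+o_P')\le3\varepsilon\sum e_P$. Select the leftmost $P\in X$ that minimizes $(o_P+o_P')/e_P$. It has $o_P+o'_P\le3\varepsilon e_P$. Put $X'=X\setminus P$.

Let $X\cup Y$ be compatible, and write $e_Y=\sum_{Q\in Y}e_Q$. Apply (14) to $P\cup Y$ and use (18). Among the bonds of the contours of $P$, those that are shared or have $\tau\ne1$ weigh at most $o_P+4\varepsilon e_P+2\varepsilon e_Y$, counted with multiplicity. The other bonds contribute $x$ per unit weight to $W_P$. The sites contribute a real part of at least

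- $-(\Re x-\kappa)e_P$ in case I,
- $-\varepsilon e_P$ for a small contour in case II,
- $\varepsilon|t|v_P-2o'_P-2\varepsilon e_Y$ for an island.

Since $\Re x\le2$, altogether

$$\Re W_P(X'\cup Y)\ge b_P-10\varepsilon e_Y,\qquad b_P=(\kappa-30\varepsilon)e_P+\varepsilon|t|v_P . \tag{19}$$

**Summability.** With a constant $B\ge1$ to be fixed below, put

$$\hat\xi_P=(B|z|)^{n_P}e^{-2\varepsilon e_P-\varepsilon|t|v_P/2},\qquad\xi_P=\hat\xi_P\,e^{-(\kappa-34\varepsilon)e_P}. \tag{20}$$

Then $\xi_Pe^{10\varepsilon e_P}\le\hat\xi_P$, and

$$\int'(1+d_P)\,\hat\xi_P\le C|z|^2,\qquad\int'_{\rm islands}(1+d_P)\,\hat\xi_P\le C|z|^2|t| . \tag{21}$$

For contours this follows from (17). In an island, locate each inner contour by its distance from the preceding kink of $P$. These $k$ distances are the lengths of distinct intervals of $A_P$, so each integrates to at most $2/(\varepsilon|t|)$. The choice of the preceding kinks gives at most $n_P^k/k!\le e^{n_P}$.

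Each large contour yields, by (17), at most $C|z|^2e^{-\varepsilon L_1^a}\le C|z|^2\min(1,|t|)$. The resulting geometric series in $k$ proves (21).

Write $Q\nsim P$ for incompatibility. It requires a kink of $P$ within $Md_Q$ of the convex hull of $Q$, or else an island $Q$ inside the down set of an island $P$. Therefore

$$\int_{Q\nsim P}\hat\xi_Q\le C|z|^2(n_P+|t|v_P),\qquad\int_{F_Q\ni q}\hat\xi_Q\le C|z|^2 . \tag{22}$$

**Kirkwood–Salsburg equations.** Let $Z(X)=\int w(X\cup Y)\,dY$, where $dY$ is the measure on unordered finite families. Put $Z=Z(\emptyset)$ and $\xi^X=\prod_{P\in X}\xi_P$. Repeated use of (19) gives $|w(X)|\le\xi^X$, so $Z(X)/\xi^X$ is bounded in a finite box.

Let $P$ be selected from $X$. Define $k(Y)$ by Möbius inversion,

$$1[P\text{ compatible with }Y]\;e^{-W_P(X'\cup Y)}=\sum_{Y'\subset Y}k(Y') .$$

Then

$$Z(X)=z^{n_P}\zeta(P)\int k(Y)\,Z(X'\cup Y)\,dY=:(KZ)(X), \tag{23}$$

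where only $Y$ with $X'\cup Y$ compatible occur.

Split $Y$ into the particles $Y_0$ incompatible with $P$ and the rest $Y_1$. Then $(-1)^{|Y_0|}k(Y)$ is the integral over $s\in[0,1]^{Y_1}$ of $\big(\prod_{Q\in Y_1}\partial_{s_Q}\big)e^{-W(s)}$, where

$$W(s)=\int_{F_P}\sigma_{X'}(q)\prod_{Q\in Y_1}\big(1-2s_Q1[q\in F_Q]\big)\,\mu(dq).$$

As $W$ is affine in each $s_Q$, the bound (19), with $Y_1$ for $Y$, holds on the whole cube. The derivative of $e^{-W}$ is a sum over partitions of $Y_1$. A block $Y'$ contributes at most $2^{|Y'|}|\mu|(F_P\cap\bigcap_{Q\in Y'}F_Q)$. Summing the partitions into an exponential gives

$$\int|k(Y)|\,\xi^Y\,dY\le\exp\Big(-b_P+\int_{Q\nsim P}\hat\xi_Q+\int_{F_P}\Big[e^{2\int_{F_Q\ni q}\hat\xi_Q}-1\Big]\,|\mu|(dq)\Big).$$

Now use (22) and $|\mu|(F_P)\le4e_P+|t|v_P$. In the norm $\sup_X|Z(X)|/\xi^X$, the row of $K$ at $X$ has norm at most

$$(2/B)^{n_P}e^{-\varepsilon e_P}\le\tfrac12(1+d_P)^{-3}. \tag{24}$$

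Here $B$ is fixed by (17), and $z_0$ is then taken small.

**Consequences.** Eqs. (23) and (24) give $|Z(X)|\le|Z|\,\xi^X$. They also bound the functional derivative of $Z$ with respect to $\zeta(P)$ by $\xi_P|Z|$. Interpolating from $\zeta=0$ shows that $Z\ne0$, and

$$|\ln Z(\zeta)-\ln Z(\zeta')|\le\int|\zeta-\zeta'|\,\xi_P\,dP . \tag{25}$$

The correlation functions $\rho(X)=Z(X)/Z$ obey $|\rho(X)|\le\xi^X$. Expanding $\sigma(q)=\prod_P(1-2\cdot1[q\in F_P])$ gives $\langle\sigma(q)\rangle=1+O(|z|^2)$. Under a variation of $\mu$, therefore,

$$d\ln Z=-\int\frac{1-\langle\sigma(q)\rangle}2\,d\mu(q),\qquad|d\ln Z|\le C|z|^2\int|d\mu| . \tag{26}$$

The functions $\rho$ are given by the Neumann series of (23). By dominated convergence they have limits as the box grows. In translation-invariant models so does

$$\frac{\ln Z_N}N=\int_0^1\frac{ds}{sN}\int\rho_{s\zeta}(P)\,dP .$$

The logarithm is the branch that vanishes at $z=0$. It is analytic in $(t,x,z)$ and of order $N$, so the limit is analytic by Vitali's theorem.

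I shall also need derivative bounds in case I, where the selection of $P$ does not depend on $\mu$ or $\zeta$. For a change $f$ of $\mu$, let $\|f\|$ be the least number such that, for every set $A$, the bonds and sites with an end in $A$ have $|f|$-measure at most $\|f\||A|$. For a change $f$ of $\zeta$, let $\|f\|=\sup_P|f(P)|/(1+d_P)$.

A row of $K$ is linear in $\zeta(P)$ and entire in $\mu$. A complex change of $\mu$ with $\|f\|\le(1+d_P)^{-1}$ alters $W_P$ and $|\mu|(F_P)$ by at most 1. Cauchy's estimate thus costs a factor $C(1+d_P)\|f\|$ per derivative, and (24) absorbs three such factors. Differentiating $(1-K)^{-1}$ gives, uniformly in the box,

$$|\partial_{f_1}\cdots\partial_{f_j}\langle\sigma(q)\rangle|\le C|z|^2\|f_1\|\cdots\|f_j\|,\qquad j\le3 . \tag{27}$$

## 5 Negative fields and the critical droplet

**The continuation.** By case II, $\psi(t,x,z)$ is analytic for $\Re t<-\varepsilon|t|$, $|x|<2$, $\Re x>50\varepsilon$ and $|z|<z_0$. Eq. (7) holds there for real $\lambda$ near 1, so

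$$(t\partial_t+ax\partial_x+z\partial_z-1)\psi=0 .$$

Consequently

$$\psi(t):=e^{-i\theta}\,\psi(e^{i\theta}t,\,e^{ia\theta},\,e^{i\theta}z) \tag{28}$$

is locally independent of $\theta$. For given $t$ the admissible angles form an interval, defined by $|\arg(-t)+\theta|<\arccos\varepsilon$ and $a|\theta|<\arccos50\varepsilon$. So (28) defines a single analytic function on the sector (8) if $\varepsilon$ is small. This proves (i).

From now on $z$ is real, $t>0$ is small and $l=(a/t)^{1/(1-a)}$. Fix $\theta_1>\pi/2$ so close to $\pi/2$ that

$$\theta_1<\frac\pi{1+a},\qquad\cos a\theta_1>1-a,\qquad\cos a\theta>a|\cos\theta|\quad(0\le\theta\le\theta_1). \tag{29}$$

This is possible because all three inequalities hold for $\theta_1=\pi/2$. Take $\varepsilon$ small compared with their margins and with $|\cos\theta_1|$. Then $\psi(t+i0)$ is given by (28) with $\theta=\theta_1$.

**An analytic droplet weight.** Let $\psi_L$ be the potential of the model in which all contours have volume at most $L$. For complex $L=|L|e^{i\theta}$ define

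$$\psi_L(t)=e^{-i\theta}\psi_{|L|}(e^{i\theta}t,e^{ia\theta},e^{i\theta}z),\qquad G(L)=\partial_L\psi_L(t).$$

By (29), case I applies when $u=\ln(L/l)$ lies in a fixed rectangular neighbourhood of the segment $[-i\theta_1,i\theta_1]$.

Contours are dilation covariant, so $\psi_{\lambda L}(t,x,z)=\lambda^{-1}\psi_L(\lambda t,\lambda^ax,\lambda z)$ for $\lambda>0$. Near a point $L_0$ this gives $\psi_L(t)=\lambda^{-1}\psi_{|L_0|}(\lambda t,\lambda^a,\lambda z)$ with $\lambda=L/|L_0|$. Hence $\psi_L(t)$ and $G(L)$ are *analytic in $L$*.

Raising the cutoff admits configurations in which one contour has the new maximal volume. So, for almost all $|L|$,

$$G(L)=e^{-2i\theta}\int'_{|\gamma|=|L|}\rho(\gamma),\qquad\rho(\gamma)=(e^{i\theta}z)^{n_\gamma}\exp\big(tL-e^{ia\theta}E(\gamma)+V(\gamma)\big). \tag{30}$$

Here $V(\gamma)=\ln(Z^\gamma/Z)$. The partition function $Z^\gamma$ has $\mu$ replaced by $\sigma_\gamma\mu$, and the contours incompatible with $\gamma$ are excluded. By (15) it belongs to case I. The following estimates are made in a finite box and pass to the limit.

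Let $I$ be an interval of length $|L|$. First exclude the contours incompatible with it, using (22) and (25). Then interpolate from $\mu$ to $\sigma_I\mu$, using (26). This gives $|V(I)|\le Cz^2l^a$.

For a general $\gamma$ choose $I$ by (12). Exclude the contours incompatible with either $\gamma$ or $I$, and interpolate between $\sigma_\gamma\mu$ and $\sigma_I\mu$. Condition (18) holds throughout, by (15). With $A'=A_\gamma\triangle I$ one has $t|A'|\le C|A'|^a\le CE(A')$, and so

$$|V(\gamma)-V(I)|\le Cz^2\big(n_\gamma+\mathcal D(\gamma)\big).$$

It follows that $|\rho(\gamma)/\rho(I)|\le z^{n_\gamma-2}e^{n_\gamma-\varepsilon\mathcal D(\gamma)}$. By (17), all contours with four or more kinks together contribute a relative amount $O(z^2)$. Thus

$$G(L)=z^2e^{\,tL-L^a+V(I)}\big(1+O(z^2)\big). \tag{31}$$

By continuity, the resulting upper and lower bounds on $|G|$ hold everywhere in the rectangle. In particular $G$ has no zeros there, and

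$$\ln G=\ln z^2+l^a(ae^u-e^{au})+R_1(u).$$

The remainder $R_1$ is analytic, real for real $u$, and satisfies $|\Re R_1|\le Cz^2l^a$. By the Borel–Carathéodory inequality, $R_1$ and its first three derivatives are $O(z^2l^a)$ on a slightly smaller rectangle.

**Langer's contour.** On the real segment $G$ therefore has a unique minimum at $\ell=l(1+O(z^2))$, and

$$\ell^2(\ln G)''(\ell)=a(1-a)\,l^a\,(1+O(z^2)).$$

Write

$$\psi(t+i0)=\psi_\ell(t)+\int_\ell^{\ell e^{i\theta_1}}G(L)\,dL+\big[\psi(t+i0)-\psi_{\ell e^{i\theta_1}}(t)\big], \tag{32}$$

where the integral runs along the arc $|L|=\ell$. The first term is real.

The bracket compares two models of case II, which differ only by particles with $e_P\ge\ell^a$. By (20), (21) and (25) it is at most $Cz^2\exp[-(\cos a\theta_1-34\varepsilon)\ell^a]$. On the other hand, $G(\ell)\ge z^2\exp[-(1-a+Cz^2)l^a]$. By (29) the bracket is exponentially small relative to $G(\ell)$.

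Since $\theta_1<\pi/(1+a)$, the function $a\cos\theta-\cos a\theta$ decreases strictly on $[0,\theta_1]$. Together with Taylor's formula at $\theta=0$, this gives $|G(\ell e^{i\theta})|\le G(\ell)e^{-cl^a\theta^2}$ on the arc. Laplace's method now yields half a Gaussian integral:

$$\Im\psi(t+i0)=\sqrt{\frac{\pi}{2(\ln G)''(\ell)}}\;G(\ell)\,\big(1+O(l^{-a/2})\big)>0 . \tag{33}$$

*This is Langer's formula, with the weight of the critical droplet taken in the fully interacting system.*

## 6 The weight of the critical droplet

It remains to evaluate $V(I)$ for real $L$ of order $l$. All parameters are now real, and $t$ is of order $L^{a-1}$.

**Renormalization of field and surface energy.** I pass from $Z$ to $Z^I$ in two steps.

First reverse the field inside $I$ by linear interpolation. Each intermediate model is reached from the state $\langle\cdot\rangle_0$ by excluding the contours of volume greater than $L$ and then switching on a field. These changes have norms at most $1/L$ and $t$. By (27), $\langle\sigma(y)\rangle=m+O(z^2t)$. By (26), this step changes the term $tL$ in (31) into $mtL+O(z^2L^{2a-1})$.

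Next let $r$ decrease from $\infty$ to 0. At stage $r$, reverse the couplings of the bonds in $F_I$ that are longer than $r$. At the same time exclude the contours incompatible with $I$ whose diameter exceeds $r/M$. Denote the expectation by $\langle\cdot\rangle_r$.

Every remaining contour satisfies (18), either by (15) or by (13). The exclusions change $\ln Z$ by $O(z^2)$ in total, by (22) and (25). The reversals add $\int_{F_I}(1-\langle\sigma(b)\rangle_{|b|})\,J(db)$, by (26). Since $J(F_I)=L^a$,

$$\ln G(L)=\ln z^2+mtL-\int_{F_I}\langle\sigma(b)\rangle_{|b|}\,J(db)+O\big(z^2(1+L^{2a-1})\big). \tag{34}$$

For $r\ge1$, stage $r$ is reached from the zero-field state by a change of $\zeta$ of norm $O(r^{-1}+L^{-1})$, followed by a change of $\mu$ of norm $O(r^{a-1}+L^{a-1})$. So (27) gives

$$|\langle\sigma(b)\rangle_r-\langle\sigma(b)\rangle_0|\le Cz^2(r^{a-1}+L^{a-1}).$$

For $r<1$ the difference is $O(z^2)$.

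Applying (27) to arbitrary bounded fields shows that $C_2(y)=\langle\sigma(0);\sigma(y)\rangle_0$ satisfies $\int|C_2|\le Cz^2$. Also $|C_2|\le Cz^2$. The bonds of $F_I$ with length in $dr$ have weight $a(1-a)\min(r,L)\,r^{a-2}dr$. Hence $\int_{F_I}\langle\sigma(b)\rangle_0\,J(db)=m^2L^a+O(z^2)$, and

$$\ln G(L)=\ln z^2+mtL-m^2L^a+O\Big(z^2\Big[1+\int_1^lr^{2a-2}dr\Big]\Big). \tag{35}$$

This holds uniformly on the real segment, so one may take the minimum over $L$ on both sides.

The saddle-point calculation (33), applied to $e^{mtL-m^2L^a}$, gives the asymptotics of $Z_i(mt,m^2)$. Its curvature differs from $(\ln G)''(\ell)$ by a factor $1+O(z^2)$. This proves (ii).

**The anomalous exponent.** Let $a=1/2$. Taylor's formula and (27) give, for $r\ge1$,

$$\langle\sigma(b)\rangle_r=\langle\sigma(b)\rangle_0-\int_{b'\in F_I,\,|b'|>r}\langle\sigma(b);\sigma(b')\rangle_0\,J(db')+O(r^{-1}+L^{-1/2}).$$

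The error contains the field, the exclusions and the second order in the couplings. Its contribution to (34) is bounded. Therefore

$$\ln G(L)=\ln z^2+mtL-m^2\sqrt L+\tfrac12{\rm Var}_0(U)+O(1),\qquad U=\int_{b\in F_I,\,|b|>1}\sigma(b)\,J(db). \tag{36}$$

Write $\sigma=m+\varphi$. Then $U$ is a constant, plus $m\int h\varphi$, plus a term bilinear in $\varphi$. Here $h(y)$ is the density of the weight of those bonds in (36) that end at $y$.

The function $h$ and its total variation are bounded uniformly in $L$. At distance $d\in[1,L/2]$ from $\partial I$ it equals $\frac14d^{-1/2}+O(L^{-1/2})$, and farther out it is $O(Ld^{-3/2})$. There are two sides to each of the two kinks, so

$$\int h^2=\tfrac14\ln L+O(1),\qquad\int\big(h(y+s)-h(y)\big)^2dy\le C|s| .$$

As $C_2$ is integrable, dominated convergence gives

$${\rm Var}_0\Big(\int h\varphi\Big)=\big(\tfrac14\chi+o(1)\big)\ln L .$$

The bilinear term is bounded in $L^2$. To see this, restore the bonds shorter than 1, which changes it by a bounded amount. Take $I=[0,L]$ and use $r^{-3/2}=2\pi^{-1/2}\int_0^\infty s^{1/2}e^{-sr}ds$. The bonds across the left kink give a constant multiple of

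$$\int_0^\infty s^{1/2}X_sX_s'\,ds,\qquad X_s=\int_0^Le^{-sy}\varphi\,dy,\qquad X_s'=\int_{-\infty}^0e^{sy}\varphi\,dy .$$

By (27), the $j$-th cumulant of $\int f\varphi$ is at most $C\|f\|_1\|f\|_\infty^{j-1}$ for $j=2,4$. Together with $|\varphi|\le2$, this bounds the $L^4$ norms of $X_s$ and $X_s'$ by $C\min(s^{-1/2},s^{-1})$. The integral therefore converges in $L^2$, uniformly in $L$. The right kink is treated in the same way.

Thus $\frac12{\rm Var}_0(U)=(\frac18m^2\chi+o(1))\ln L$. Since $\ln L=2\ln(1/t)+O(1)$, eqs. (33) and (36) give $R(t)=(\frac14m^2\chi+o(1))\ln(1/t)$.

Finally, $m$ and $\chi$ are even, bounded and analytic in $z$, by chapter 4. Their lowest orders come from a single droplet:

$$m=1-2z^2\int_0^\infty s\,e^{-\sqrt s}ds+O(z^4)=1-24z^2+O(z^4),$$

$$\chi=4z^2\int_0^\infty s^2e^{-\sqrt s}ds+O(z^4)=960z^2+O(z^4).$$

So $\delta>0$ for small $z$, and (iii) is proved.

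## 7 Conclusions

The complex free energy of ref. [1] is not an artefact of the ideal gas of droplets. The interacting chain (6) has Langer's cut along the whole negative field axis, and the imaginary field axis is no barrier to its continuation. The exponential in (2) survives with the exact replacements $t\to mt$ and $x\to m^2x$.

The prefactor is less robust, and the Schwarzschild value $a=1/2$ is the borderline case. For $a<1/2$ the interactions change the renormalized formula only by a factor $1+O(z^2)$ as $t\downarrow0$. At $a=1/2$ each kink polarizes the surrounding medium with a field that decays like the inverse square root of the distance. The polarization energy is logarithmic, and it shifts the power $-3/2$ by the temperature-dependent amount $-\delta$.

In the black hole reading of (1), the exponential supplies the Bekenstein–Hawking entropy and the prefactor its logarithmic correction [1,2]. On the Ising side, the form of the first is thus stable under these interactions, whereas the coefficient of the second is not. I do not claim that the interactions in (6) describe gravitational degrees of freedom.

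The proof requires low temperature and exact dilation covariance, so it does not cover lattice models. It also leaves open the relation between $\Im\psi$ and the decay rate under a given dynamics.
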